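# A local area theorem for macroscopic scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alpert and Funano bounded from below the area of hypersurfaces in the product of a hyperbolic manifold with a circle, assuming a volume bound on all unit balls of the universal cover. We prove a local form of their theorem. In any closed Riemannian manifold, the simplicial norm of an oriented hypersurface $Z^n$ is at most $C^n\int_Z\kappa^n$, where $C$ is absolute and $\kappa(x)$ is the logarithmic growth rate of the balls centred at $x$, taken at the most favourable radius. Only balls centred on $Z$ enter, and there is no hypothesis on the fundamental group. The dependence on ball volume is optimal, and so is the exponential form of the constant. We also prove a mod 2 version, a version in codimension zero, and a substitute in higher codimension, where the area bound itself is false.

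## 1. Introduction

Throughout, $M$ is a closed connected Riemannian $m$-manifold and $n\ge2$. We write $V(x,R)$ for the volume of the $R$-ball in the universal cover $\widetilde M$ about a lift of $x$, and $\|\cdot\|$ for the simplicial seminorm on $H_*(M;\mathbb R)$. The letter $\Sigma$ denotes a closed connected hyperbolic $n$-manifold, $\operatorname{Vol}\Sigma$ is its hyperbolic volume, and $v_n$ is the supremal volume of a geodesic simplex in $\mathbb H^n$.

### Previous results

Alpert and Funano [AF] proved the following *area theorem*. If a metric on $\Sigma\times S^1$ has $V(x,1)\le V_0$ for all $x$, then every embedded hypersurface $Z$ homologous mod 2 to $\Sigma\times *$ satisfies
$$\operatorname{Area}Z\ge c(n,V_0)\operatorname{Vol}\Sigma .$$
With Guth, they showed that this fails if $S^1$ is replaced by any closed manifold of dimension at least 2 [AF, Proposition 1.3].

Under the same bound on all unit balls, Alpert [A1] proved $\operatorname{Area}Z\ge c(n,V_0)\|[Z]\|$ for oriented two-sided hypersurfaces in any $M^{n+1}$ with residually finite fundamental group. To my knowledge, these two theorems are the best previous results in codimension one.

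In codimension zero ($m=n$), Guth's theorem [G2] was extended to arbitrary fundamental groups by Braun and Sauer [BS]. Alpert [A2] obtained the explicit bound $\|[M]\|\le16^n(n!)^2V_0\operatorname{Vol}M$. Recently Zhang [Z], addressing a question in [A3], proved
$$\|[M]\|\le C_n\,\frac{\operatorname{Vol}M}{R^n}\,\log^n\Big(e+\frac{\sup_xV(x,R)}{R^n}\Big)$$
for $R$ less than half the systole. This gives the same bound for all $R$ when $\pi_1M$ is residually finite.

All these estimates use the supremum of the ball volumes over $M$ at one radius.

### New results

Define
$$\kappa(x)=\inf_{R>0}\ \frac mR\,\log\Big(e+\frac{m\,V(x,R)^{1/m}}R\Big).\tag{1}$$
Each point may use its own radius. Taking $R=1$ gives $\kappa(x)\le c_m\log(e+V(x,1))$. Letting $R\to\infty$ gives $\kappa\le\operatorname{ent}(M)$, the volume entropy.

Below, $C$ is an absolute constant. The value $10^{15}$ works, and I have not tried to optimise it.

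**Theorem A (local area theorem).** *Let $m=n+1$, and let $Z\subset M$ be a closed smooth embedded hypersurface.*

*(a) If $Z$ is oriented, then*
$$\|[Z]\|\le C^n\int_Z\kappa^n .$$

*(b) Suppose that $\pi_1M$ is torsion-free and that $f:M\to\Sigma$ is a map whose restriction to $Z$ has nonzero degree mod 2. Then, with no orientability assumptions,*
$$\frac{\operatorname{Vol}\Sigma}{v_n}\le C^n\int_Z\kappa^n .$$

In the setting of [AF], part (b) gives
$$\operatorname{Area}Z\ \ge\ \frac{c_n\operatorname{Vol}\Sigma}{\log^n(e+V_0)}\qquad\text{whenever}\qquad\frac1{\operatorname{Area}Z}\int_ZV(x,1)\le V_0.\tag{2}$$
This follows from Jensen's inequality for the concave function $t\mapsto\log^n(e^n+t)$. So it suffices to bound the balls *centred on $Z$*, and only *on average*. The hypersurface need not be minimising.

**Theorem B (all codimensions).** *Let $M$ be oriented and $m=n+k$.*

*(a) If $k=0$, then $\|[M]\|\le C^n\int_M\kappa^n$. If $M$ is aspherical, the same bound holds for its integral foliated simplicial volume.*

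*(b) Let $k\ge1$. For smooth closed 1-forms $\alpha_1,\dots,\alpha_k$ and exponents $p_i\in[1,\infty)$ with $\sum1/p_i=1$,*
$$\big\|([\alpha_1]\smile\dots\smile[\alpha_k])\frown[M]\big\|\le C^n\prod_{i=1}^k\Big(\int_M|\alpha_i|^{p_i}\kappa^n\Big)^{1/p_i}.$$

Part (a) contains Zhang's inequality. It removes the systole hypothesis and replaces the supremum by an integral. Integral foliated simplicial volume bounds each $\ell^2$-Betti number (a theorem of Schmidt; see [BS, Theorem 3.7]). So closed oriented aspherical $n$-manifolds satisfy
$$b_i^{(2)}(M)\le C^n\operatorname{ent}(M)^n\operatorname{Vol}M.$$
In particular, their Euler characteristic vanishes if their minimal volume entropy does.

Part (b) gives a positive result where the area theorem fails. Let $\Sigma$ be oriented, and let a metric on $\Sigma\times T^k$ have $V(\cdot,1)\le V_0$. Then every smooth map $F:\Sigma\times T^k\to T^k=\mathbb R^k/\mathbb Z^k$ homotopic to the projection satisfies
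$$\int|dF|^k\ge\frac{c_{n,k}\operatorname{Vol}\Sigma}{\log^n(e+V_0)}.$$
For $k=1$, the left side is the average area of the fibres.

For residually finite groups and a uniform bound on all balls, a logarithmic estimate for oriented hypersurfaces could be expected from combining the methods of [A1] and [Z]. The main new points here are the localisation, the arbitrary fundamental group, the constant $C^n$, and Theorem B(b).

### Sharpness

*The logarithm.* Give $\Sigma\times S^1$ the metric $t^{-2}g_{\rm hyp}+d\theta^2$ with $t\ge1$. Then $V(x,1)\le c_ne^{(n-1)t}$, and the slices have area $t^{-n}\operatorname{Vol}\Sigma$. So (2) has the optimal order as $V_0\to\infty$.

*The constant.* Take $t=1$ and $\Sigma$ oriented. Then $\kappa\le n-1$, and a slice has norm $\operatorname{Vol}\Sigma/v_n$, where $v_n\le\pi/(n-1)!$ [T, Chapter 6]. Hence $C^n$ cannot be replaced by $c^n$ for any $c<1/e$.

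*The integrand.* For $k\ge2$, the product in Theorem B(b) cannot be replaced by $\int|\alpha_1\wedge\dots\wedge\alpha_k|\kappa^n$. In the examples of [AF, Proposition 1.3] on $\Sigma\times T^k$, the function $\kappa$ is uniformly bounded, while the slices over a small cube in $T^k$ have area less than $\varepsilon$. Take $\alpha_i=\beta_i(\theta_i)\,d\theta_i$, where the $\beta_i\ge0$ are bump functions of integral one whose product is supported in that cube. Then $\int|\alpha_1\wedge\dots\wedge\alpha_k|\le\varepsilon$.

### Method and credit

We use Papasoglu's minimal separating sets [P] and Alpert's count of simplices at the 0-stratum [A2]. Following Zhang [Z], we test minimality on neighbourhoods of arbitrary bounded sets. As in [BS, A2], randomisation replaces finite covers; we implement it by a standard ground-state argument. Section 4 uses region growing in the style of Leighton and Rao [LR].

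The localisation comes from minimising area with the weight $\kappa^n$. For this we prove a weighted form of the stability lemmas of [G1, AF, A1] that holds directly in the universal cover. To iterate it, in the manner of Schoen and Yau, we construct weights by Rubio de Francia's algorithm [R].

## 2. Preliminaries

Balls $B(x,r)$ and neighbourhoods $N_rU$ are closed unless stated otherwise.

### 2.1. Truncation

Fix $D>0$, and let $\lambda(x)$ be the infimum in (1) over $0<R\le D$. The expression in (1) is continuous in $(x,R)$ and is at least $m/R$. So the infimum is attained, and $\lambda$ is continuous and positive. As $D\to\infty$, $\lambda$ decreases to $\kappa$. By dominated convergence, **it suffices to prove both theorems with $\lambda$ in place of $\kappa$.**

For each $x\in M$ choose a minimising radius $R_x$, and put
$$L_x=R_x\lambda(x)\ge m.$$
We lift these functions to all covers of $M$.

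**Lemma 1.**

1. *If $d(x,y)\le R_x/2$, then $\lambda(y)\le4\lambda(x)$.*
2. *If $d(x,y)\le m/(2\lambda(x))$, then $\lambda(x)/4\le\lambda(y)\le4\lambda(x)$.*
3. *For $x\in\widetilde M$ and $n\le m$, we have $\displaystyle\int_{B(x,R_x/2)}\lambda^n\le\lambda(x)^{n-m}e^{4L_x}$.*

*Proof.* Put $R=R_x$ and $\ell=L_x/m=\log(e+mV(x,R)^{1/m}/R)\ge1$.

(1) Since $V(y,R/2)\le V(x,R)$, we have $\lambda(y)\le\frac{2m}R(\ell+\log2)\le4\lambda(x)$.

(2) The upper bound follows from part 1, as $R_x\ge m/\lambda(x)$. If $\lambda(y)<\lambda(x)/4$, then $d(x,y)\le m/(2\lambda(y))\le R_y/2$. This contradicts part 1 at $y$.

(3) We have $\lambda(x)V(x,R)^{1/m}\le\ell e^\ell\le e^{2\ell}$, so $V(x,R)\le\lambda(x)^{-m}e^{2L_x}$. Now use part 1 and $4^n\le e^{2L_x}$. ∎

### 2.2. Polyhedra, cutoffs and walls

Fix a smooth triangulation of $M$. Smooth functions can be approximated, uniformly and with their differentials on each simplex, by piecewise linear (PL) interpolation on suitable fine subdivisions [Mu, §9]. All volumes are measured with the Riemannian metric.

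Let $X\to M$ be a covering, possibly disconnected, on which a countable group $\Gamma$ acts freely by deck transformations. Distances are measured in $X$, and are infinite between different components.

A *$j$-polyhedron* $S\subset X$ is the preimage of a compact subpolyhedron of $X/\Gamma$ that is pure of dimension $j$ or empty. Its triangulations are always lifted from PL triangulations of $S/\Gamma$, with each simplex linear in a simplex of the fixed triangulation. We call $S$ a *unit cycle* if its $j$-simplices are invariantly oriented so that their sum is a locally finite cycle. Then $[S]\in H_j(M)$ denotes the image of the class of $S/\Gamma$.

Call a pair $(U,\eta)$ *admissible* for $S$ if $U\subset S$ is compact and nonempty, and
$$\operatorname{diam}U\le D,\qquad\frac1{300\max\lambda}\le\eta\le D.$$

**Lemma 2.** *There is a $\Gamma$-invariant family $\mathcal F$, with finitely many orbits, of PL functions $\phi:X\to[0,1]$ whose supports have diameter at most $3D$, with the following property. For every admissible $(U,\eta)$, some $\phi\in\mathcal F$ equals $1$ on $U$, is supported in $N_\eta U$, and has $|d\phi|\le2/\eta$.*

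*Proof.* Given one pair, smooth a suitable function of $d(\cdot,U)$ and interpolate. This gives a PL function equal to $1$ near $U$, with compact support in the open $\eta$-neighbourhood of $U$, and with $\sup|d\phi|<2/\eta$. The same function works for all nearby pairs, where sets are compared in the Hausdorff metric. The space of admissible pairs is compact modulo $\Gamma$, so finitely many functions and their translates suffice. ∎

Let $Y$ be a pure $j$-dimensional subcomplex of a triangulation $K$. Let $\phi$ be affine on the simplices of $K$, and suppose $\tau$ is not its value at any vertex. We call $Y\cap\{\phi=\tau\}$ a *wall*. In any subdivision in which the wall is a subcomplex, it is a union of $(j-1)$-simplices whose interiors lie in interiors of $j$-simplices of $K$. Therefore **each $(j-1)$-simplex of a wall is a face of exactly two $j$-simplices of $Y$.**

Let $\phi\in\mathcal F$, and let $w\ge0$ be bounded and Borel. By the coarea formula on each simplex, there is a wall with $\tau\in(0,1)$ and
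$$\int_{Y\cap\{\phi=\tau\}}w\le\int_Yw\,|d\phi|.\tag{3}$$

### 2.3. Invariant ground states

Let $\Gamma$ act freely on a set $\mathcal E$ with finitely many orbits. Let $\Omega\subset\{0,1\}^{\mathcal E}$ be defined by the translates of finitely many constraints, each involving finitely many coordinates. Let $h$ be a real function of finitely many coordinates.

The *energy* of $\omega$ is the formal sum $\sum_\gamma h(\gamma\omega)$. Its change under a modification of finitely many coordinates is well defined. Fix an invariant set of *frozen* coordinates. Call $\omega\in\Omega$ a *ground state* if no modification of finitely many unfrozen coordinates stays in $\Omega$ and lowers the energy.

**Lemma 3.** *For every invariant probability measure $\mathbf P_0$ on $\Omega$, there is an invariant probability measure $\mathbf P$, concentrated on ground states, with the same law on the frozen coordinates and with $\int h\,d\mathbf P\le\int h\,d\mathbf P_0$.*

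*Proof.* By weak compactness, choose $\mathbf P$ minimising $\int h$ among invariant probability measures on $\Omega$ with the given frozen law. Suppose it is not concentrated on ground states.

There are only countably many finite modifications. So there are finite sets $F\subset F^+\subset\mathcal E$, a pattern on $F^+$ of probability $p>0$, and a replacement of its values on the unfrozen set $F$ that preserves the constraints and lowers the energy by some $\theta>0$. Here we choose $F^+$ to contain all coordinates of every constraint, and of every translate of $h$, that involves $F$.

Independently, take an invariant random set $G\subset\Gamma$ such that the sets $\gamma F^+$, $\gamma\in G$, are disjoint and $p'=\Pr(1\in G)>0$. To construct it, toss a fair coin at each $\gamma$. Keep $\gamma$ if it shows heads and the finitely many other $\gamma'$ with $\gamma'F^+\cap\gamma F^+\ne\emptyset$ show tails.

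Perform the translated replacement at every $\gamma\in G$ where the translated pattern occurs. No constraint or energy term sees two replacements. So the result is an invariant random element of $\Omega$ with the same frozen coordinates. By invariance, the expectation of $h$ drops by $\theta pp'$, a contradiction. ∎

## 3. Random separating filtrations

**Proposition 4.** *Every $n$-polyhedron $S$ has a triangulation $K$ and a random sequence of subcomplexes $S=Y_n\supset\dots\supset Y_0$ with $\Gamma$-invariant law, where $Y_j$ is pure of dimension $j$ or empty, such that almost surely, for $1\le j\le n$:*

1. *the components of $Y_j\setminus Y_{j-1}$ have diameter at most $3D$;*
2. *each $(j-1)$-simplex of $Y_{j-1}$ is a face of exactly two $j$-simplices of $Y_j$;*
3. *for all admissible $(U,\eta)$,*
$$\operatorname{vol}_{j-1}(Y_{j-1}\cap U)\le\frac2\eta\operatorname{vol}_j(Y_j\cap N_\eta U).$$

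*Proof.* Start with a triangulation $K_n$ on whose simplices all $\phi\in\mathcal F$ are affine. Suppose $Y_n,\dots,Y_j$ have been constructed as random subcomplexes of a deterministic subdivision $K_j$.

For each $\phi$, the set $Y_j\cap\operatorname{supp}\phi$ has finitely many possible values. For each value, choose a level $\tau$ that avoids the vertices of $K_j$ and satisfies (3) with $w=1$. This gives a finite nonempty set of levels $\Lambda_\phi$, which we take to be constant on orbits. Choose a subdivision $K_{j-1}$ in which all sets $S\cap\{\phi=\tau\}$, $\tau\in\Lambda_\phi$, are subcomplexes.

A *competitor* is a union $Y$ of $(j-1)$-simplices of the walls $Y_j\cap\{\phi=\tau\}$ such that the components of $Y_j\setminus Y$ have diameter at most $3D$. The union of all the walls is a competitor. Indeed, each point has $\phi=1$ for some $\phi$, and its component then lies in $\operatorname{supp}\phi$.

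Encode $(Y_n,\dots,Y_j,Y)$ by indicator functions on the simplices of $K_{j-1}$. Being a competitor is a condition of the kind allowed in §2.3, because a violation of the diameter bound is witnessed by a path of diameter at most $7D$. Apply Lemma 3 with $Y_n,\dots,Y_j$ frozen and with energy $\operatorname{vol}_{j-1}Y$. Let $Y_{j-1}$ be the resulting random ground state. Properties 1 and 2 hold, and they persist under subdivision.

For property 3, take $\phi$ from Lemma 2, and take the level $\tau\in\Lambda_\phi$ chosen for $Y_j$. Delete from $Y_{j-1}$ the $(j-1)$-simplices in $\{\phi\ge\tau\}$, and add the wall $Y_j\cap\{\phi=\tau\}$. Each new complementary component lies either in $\{\phi>\tau\}$ or in an old component. So the result is a competitor, and
$$\operatorname{vol}_{j-1}(Y_{j-1}\cap U)\le\operatorname{vol}_{j-1}(Y_j\cap\{\phi=\tau\})\le\int_{Y_j}|d\phi|\le\frac2\eta\operatorname{vol}_j(Y_j\cap N_\eta U).\qquad∎$$

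Let $\nu$ be the invariant measure giving each vertex $v$ the mass $\Pr(v\in Y_0)$. Let $\bar\nu$ be the total mass of a set of representatives of the vertex orbits.

Recall that the *integral foliated simplicial volume* of $M$ is the infimum of $\sum_i\int|f_i|$ over fundamental cycles $\sum f_i\otimes\sigma_i$ in $L^\infty(\Omega;\mathbb Z)\otimes_{\mathbb Z\pi_1M}C_*(\widetilde M)$. Here $\Omega$ ranges over standard probability spaces with a measure-preserving action of $\pi_1M$.

**Proposition 5.**

*(a) Let $\Gamma=\pi_1M$ act diagonally on $X=\widetilde M\times I$, where $I$ is a countable $\Gamma$-set. If $S$ is a unit $n$-cycle, then $\|[S]\|\le2^n\bar\nu$.*

*(b) If moreover $M$ is aspherical and $S=X=\widetilde M$, then the integral foliated simplicial volume of $M$ is at most $2^n\bar\nu$.*

*(c) Let instead $\Gamma=\pi_1\Sigma$, and let $S$ be a mod 2 cycle. If a continuous equivariant map $F:S\to\mathbb H^n$ induces a map $S/\Gamma\to\Sigma$ of nonzero degree mod 2, then $\operatorname{Vol}\Sigma\le v_n2^n\bar\nu$.*

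*Proof.* Call the components of the sets $Y_j\setminus Y_{j-1}$ *pieces*, where $Y_{-1}=\emptyset$. Give the vertices of the barycentric subdivision $K'$ independent uniform labels in $[0,1]$. Let $\omega$ denote the filtration together with the labels. Let $\pi_\omega(v)$ be the vertex of least label in the piece containing $v$. Then $d(v,\pi_\omega v)\le3D$.

Call an $n$-simplex of $K'$ *rainbow* if its vertices lie in distinct pieces. An $n$-simplex of $K'$ is a flag $\Delta_0\subset\dots\subset\Delta_n$ in $K$. Let $j_i$ be the least index with $\Delta_i\subset Y_{j_i}$. The $j_i$ are nondecreasing. If $j_i=j_{i+1}$, the segment joining the two barycentres lies in one piece. So a rainbow flag has $\Delta_i\subset Y_i$ for all $i$.

By property 2, at most $2^n$ rainbow flags start at each point of $Y_0$. Let $\mathcal R$ be the set of flags starting in a fixed set of representatives of the vertex orbits. Then $\mathcal R$ represents the orbits of $n$-simplices of $K'$, and
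$$\mathbf E\,\#\{\text{rainbow simplices in }\mathcal R\}\le2^n\bar\nu.\tag{4}$$

(a) Choose an equivariant map $g$ from the vertices of $K'$ to $\Gamma$. Define a map $\psi_\omega$ from $C_*(K')$ to the homogeneous bar complex $\mathbb Z[\Gamma^{*+1}]$ as follows. Send $[x_0,\dots,x_j]$ to zero if two of the $\pi_\omega x_i$ coincide. Otherwise list them as $u_0,\dots,u_j$ in order of increasing label, and send the simplex to $\pm(g(u_0),\dots,g(u_j))$, with the sign of the reordering.

This is an augmentation-preserving chain map. It is the map that $\pi_\omega$ induces on oriented chains of the full simplex on the vertex set, followed by sorting and by $g$. It satisfies $\psi_{\gamma\omega}(\gamma c)=\gamma\psi_\omega(c)$. For fixed $c$, it takes finitely many values as $\omega$ varies.

Hence $\mathbf E\psi_\omega$ is an equivariant augmentation-preserving chain map from a free $\mathbb R\Gamma$-complex to the bar resolution. Such maps are unique up to equivariant homotopy. So on coinvariants it induces the classifying map, which is the composite
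$$H_n(S/\Gamma;\mathbb R)\to H_n(M;\mathbb R)\to H_n(\Gamma;\mathbb R).$$
By (4), the image of the cycle has $\ell^1$-norm at most $2^n\bar\nu$. By Gromov's mapping theorem [Gr, §3.1], the second arrow preserves the seminorm.

(b) Since $\widetilde M$ is contractible, there is an equivariant chain map $\mathbb Z[\Gamma^{*+1}]\to C_*(\widetilde M)$ sending each tuple to one singular simplex. Compose $\psi_\omega$ with it and regard the result as a function on the probability space $\Omega$ of all $\omega$. We obtain an equivariant chain map
$$C_*(K')\to L^\infty(\Omega;\mathbb Z)\otimes C_*(\widetilde M)$$
over the inclusion $\mathbb Z\subset L^\infty(\Omega;\mathbb Z)$. The target is a resolution of $L^\infty(\Omega;\mathbb Z)$, so this map is equivariantly homotopic to $c\mapsto1\otimes c$. The image of the fundamental cycle is therefore a fundamental cycle, and (4) bounds its norm.

(c) Define $F_\omega(v)=F(\pi_\omega v)$ on the vertices of $K'$, and extend by straight simplices in the hyperboloid model. The map $F$ is proper, and $F_\omega$ is at bounded distance from it, so they are properly homotopic. By the degree hypothesis, both send $S$ to the nonzero locally finite mod 2 class of $\mathbb H^n$. Hence $F_\omega$ is onto.

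Let $\Phi\subset\mathbb H^n$ be a Borel fundamental domain. By surjectivity and invariance,
$$\operatorname{Vol}\Sigma\le\mathbf E\sum_{\Delta\in\mathcal R}\sum_\gamma\operatorname{vol}\big(F_\omega(\gamma\Delta)\cap\Phi\big)=\mathbf E\sum_{\Delta\in\mathcal R}\operatorname{vol}F_\omega(\Delta).$$
A rainbow simplex contributes at most $v_n$, and any other simplex contributes zero. Now apply (4). ∎

## 4. Counting the 0-stratum

**Proposition 6.** *Let $S$ be an $n$-polyhedron, and let $\mu$ be the measure $\lambda^n\operatorname{vol}_n$ on $S$. Suppose that*
$$\mu\big(B(x,R_x/30)\big)\le e^{15L_x}\qquad\text{for all }x\in S.\tag{5}$$
*Then*
$$\bar\nu\le10\,(2400^2e^{15})^n\int_{S/\Gamma}\lambda^n.$$

*Proof.* Put $\Theta=2400^n$ and $Q=\Theta e^{15n}$. For $s\in2^{\mathbb Z}$ let
$$A_s=\{a:\nu(\{a\})>0,\ s\le\lambda(a)<2s\},\qquad\delta=\frac n{300s}.$$
By Lemma 1(2),
$$s/4\le\lambda<8s\quad\text{on }N_\delta A_s.\tag{6}$$

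*Step 1: small clusters.* Let $a\in A_s$. Let $U\subset A_s$ be nonempty, with $N_\delta U\subset B(a,R_a/30)$. Apply Proposition 4(3) with $\eta=\delta/n$ to the sets $S\cap N_{i\eta}U$ for $0\le i<n$. These pairs are admissible. Using (6), we get almost surely
$$\#(Y_0\cap U)\le(600s)^n\operatorname{vol}_n(S\cap N_\delta U)\le\Theta\,\mu(N_\delta U).$$
This applies in particular to $U=\{a\}$, and $a\in Y_0$ with positive probability. Therefore
$$\nu(U)\le\Theta\,\mu(N_\delta U),\qquad1\le\Theta\,\mu(B(a,\delta)).\tag{7}$$

*Step 2: region growing.* Give subsets $A\subset A_s$ the formal energy
$$2\Theta Q\,\mu(N_\delta A)-\nu(A).$$
In the notation of §2.3, we take $h(A)=2\Theta Q\,\mu(\Phi\cap N_\delta A)-\nu(\Phi\cap A)$, where $\Phi$ is a relatively compact Borel fundamental domain in $S$. There are no constraints and no frozen coordinates. We claim that no nonempty $A$ is a ground state.

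Pick $a\in A$. Put $q=\lceil L_a/n\rceil$ and $U_t=A\cap B(a,2t\delta)$ for $t=0,\dots,q$. Since $L_a\ge n$,
$$(2q+1)\delta\le\frac{5L_a}n\cdot\frac n{300s}\le\frac{R_a}{30}.$$
So (5) and (7) apply, and they give
$$\mu(N_\delta U_q)\le e^{15nq}\le Q^q\mu(N_\delta U_0).$$
Hence there is a $t<q$ with $\mu(N_\delta U_{t+1})\le Q\,\mu(N_\delta U_t)$. By (7),
$$\nu(U_{t+1})\le\Theta Q\,\mu(N_\delta U_t).$$

The sets $N_\delta U_t$ and $N_\delta(A\setminus U_{t+1})$ are disjoint. So deleting the finite set $U_{t+1}$ from $A$ changes the energy by at most
$$-2\Theta Q\,\mu(N_\delta U_t)+\nu(U_{t+1})\le-\Theta Q\,\mu(N_\delta U_t)<0.$$
This proves the claim.

*Step 3: summation.* Apply Lemma 3, starting from the point mass at $A_s$. The resulting measure is concentrated on the empty set, so $h(A_s)\ge0$. That is,
$$\nu(\Phi\cap A_s)\le2\Theta Q\,\mu(\Phi\cap N_\delta A_s).$$
By (6), each point lies in $N_\delta A_s$ for at most five values of $s$. Summing over $s$ gives $\bar\nu\le10\,\Theta Q\,\mu(\Phi)$. ∎

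It remains to represent the relevant homology classes by cycles that satisfy (5) and have small weighted volume.

## 5. Weighted stability in the universal cover

In this section $\Gamma=\pi_1M$ and $X=\widetilde M\times I$, as in Proposition 5(a). Let $\alpha$ be a smooth closed 1-form on $M$ with integral periods $\chi:\Gamma\to\mathbb Z$. Let $\Gamma$ act on $X\times\mathbb Z$ by $\gamma(x,t)=(\gamma x,t+\chi(\gamma))$.

**Lemma 7.** *Let $S\subset X$ be a unit $j$-cycle. Let $a,w$ be bounded positive Borel functions on $M$, with $a\ge|\alpha|+\varepsilon$ for some $\varepsilon>0$. Then there is a unit $(j-1)$-cycle $S'=\bigsqcup_tS_t\times\{t\}$ in $X\times\mathbb Z$, with $S_t\subset S$, such that:*

1. *$[S']=\pm[\alpha]\frown[S]$;*
2. *$\int_{S'/\Gamma}w\le\int_{S/\Gamma}aw$;*
3. *for every $t$ and every pair $(U,\eta)$ admissible for $S$,*
$$\int_{S_t\cap U}w\le\frac2\eta\int_{S\cap N_\eta U}w.$$

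*Proof.* **The walls.** Interpolating a primitive of $\alpha$ on $\widetilde M$ gives a PL function $v$ on $X$ with $v(\gamma x)=v(x)+\chi(\gamma)$ and $|dv|\le a$. Triangulate $S$ so that $v$ and all $\phi\in\mathcal F$ are affine on simplices. By the coarea formula, there is a $\theta$ such that $\theta+\mathbb Z$ contains no vertex value of $v$ and
$$\int_{(S\cap v^{-1}(\theta+\mathbb Z))/\Gamma}w\le\int_{S/\Gamma}aw.\tag{8}$$

For each $\phi\in\mathcal F$ choose a level $\tau_\phi$, constant on orbits, satisfying (3) for $Y=S$. Let $W$ be the union of the walls $S\cap\{v=\theta+i\}$, $i\in\mathbb Z$, and $S\cap\{\phi=\tau_\phi\}$, $\phi\in\mathcal F$. Subdivide so that each wall is a subcomplex. Call the components of $S\setminus W$ *chambers*.

**The minimiser.** Consider real functions $u$ on the set of chambers that satisfy $u(\gamma c)=u(c)+\chi(\gamma)$. Each $(j-1)$-simplex $\zeta$ of $W$ has exactly two adjacent $j$-simplices, which we order invariantly. Write $d_\zeta u$ for the jump of $u$ across $\zeta$, and put
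$$J(u)=\sum_{\zeta\subset W/\Gamma}w_\zeta\,|d_\zeta u|,\qquad w_\zeta=\int_\zeta w>0.$$
For $u_0=\lfloor v-\theta\rfloor$, the value $J(u_0)$ is the left side of (8).

On integer-valued functions, $J$ takes only finitely many values below any bound. So it has a minimiser $u$ among them. For any real-valued $u'$ we have $J(u')=\int_0^1J(\lfloor u'+r\rfloor)\,dr$. Therefore **$u$ also minimises $J$ among real-valued functions.**

Let $S_t$ be the boundary of the chain $1_{\{u\ge t\}}S$. Since $S$ is a cycle, $S_t$ is supported in $W$. A simplex $\zeta$ of $W$ occurs in $S_t$, with coefficient $\pm1$, exactly when $u<t$ on one side of it and $u\ge t$ on the other. This happens for $|d_\zeta u|$ values of $t$. Also $\gamma S_t=S_{t+\chi(\gamma)}$. Thus $S'$ is a unit cycle, and $\int_{S'/\Gamma}w=J(u)\le J(u_0)$. This proves property 2.

We have $\sum_tS_t=\partial(uS)$. This differs from $\partial(u_0S)$ by the boundary of the invariant chain $(u-u_0)S$. Modulo $\Gamma$, the cycle $\partial(u_0S)$ is the transverse preimage of a point under $v:S/\Gamma\to\mathbb R/\mathbb Z$. It therefore represents $\pm[\alpha]\frown[S]$. This proves property 1.

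**Stability.** Fix $t$ and $\phi\in\mathcal F$. Let $\psi$ be the indicator function of $\{\phi>\tau_\phi\}\cap\{u<t\}$. It is constant on chambers and has compact support. So $\Psi=\sum_\gamma\psi\circ\gamma$ is a locally finite sum and is invariant.

For a function $\xi$ on chambers, define
$$q_\zeta(\xi)=\frac d{dr}\Big|_{r=0^+}|d_\zeta u+r\,d_\zeta\xi|.$$
This is subadditive in $\xi$, and $q_\zeta(\xi\circ\gamma)=q_{\gamma\zeta}(\xi)$. Since $J(u+r\Psi)\ge J(u)$ for $r>0$,
$$0\le\sum_{\zeta\subset W/\Gamma}w_\zeta\,q_\zeta(\Psi)\le\sum_{\zeta\subset W}w_\zeta\,q_\zeta(\psi).$$

The terms of the last sum are as follows.

- If the interior of $\zeta$ lies in $\{\phi>\tau_\phi\}$, then $q_\zeta(\psi)=-1$ when $\zeta\subset S_t$, and $q_\zeta(\psi)=0$ otherwise.
- If $\zeta\subset\{\phi=\tau_\phi\}$, then $q_\zeta(\psi)\le1$.
- In all other cases $q_\zeta(\psi)=0$.

Hence
$$\int_{S_t\cap\{\phi>\tau_\phi\}}w\le\int_{S\cap\{\phi=\tau_\phi\}}w\le\int_Sw\,|d\phi|.$$
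Choosing $\phi$ by Lemma 2 proves property 3. ∎

To iterate Lemma 7, we need weights whose integrals over balls are controlled by their infima. Let $m=n+k$, and let $\sigma$ be the measure $\lambda^n\operatorname{vol}$ on $M$ and on $\widetilde M$. For $x\in\widetilde M$, let $B_x$ be the *open* ball of radius $R_x/10$ about $x$, and put
$$c_x=\lambda(x)^ke^{-10L_x}.$$

**Lemma 8.** *For every bounded Borel function $f\ge0$ on $M$, there is a bounded Borel function $b\ge f$ on $M$ such that*
$$\int_Mb\,d\sigma\le2\int_Mf\,d\sigma,\qquad c_x\int_{B_x}b\,d\sigma\le\inf_{B_x}b\quad\text{for all }x\in\widetilde M.$$

*Proof.* Let $G(y,z)=\sup\{c_x:y,z\in B_x\}$, with $\sup\emptyset=0$. This kernel is symmetric, invariant and lower semicontinuous. We claim that
$$\int_{\widetilde M}G(y,z)\,d\sigma(y)\le\tfrac12\qquad\text{for every }z.\tag{9}$$

Fix $z$. Sort the points $x$ with $z\in B_x$ into classes, indexed by the integers $i$ and $q\ge m$ for which
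$$2^i\le R_x\lambda(z)<2^{i+1},\qquad q\le L_x<q+1.$$
Lemma 1(1) gives $R_x\lambda(z)\le4L_x<4(q+1)$. If $R_x\lambda(z)\le1$, then Lemma 1(2) at $z$ gives $\lambda(x)\le4\lambda(z)$, so $R_x\lambda(z)\ge1/4$. Thus $-2\le i\le q+1$, and there are at most $q+4$ classes for each $q$.

Let $x$ and $x_0$ lie in one class. Then $R_x/R_{x_0}\in(\frac12,2)$ and $L_x\le2L_{x_0}$. Both balls contain $z$, so $B_x\subset B(x_0,R_{x_0}/2)$. Also $\lambda(x)\le4\lambda(x_0)$. By Lemma 1(3), this class contributes at most
$$4^k\lambda(x_0)^ke^{-10q}\,\sigma\big(B(x_0,R_{x_0}/2)\big)\le4^ke^{4-6q}\le e^{-2q}$$
to the integral, where we used $q\ge\max(k,2)$. Since $\sum_{q\ge2}(q+4)e^{-2q}<\frac12$, this proves (9).

Define $\mathcal Gf(y)=\int_{\widetilde M}G(y,z)f(z)\,d\sigma(z)$ for invariant functions $f$. By (9), symmetry and invariance, $\mathcal G$ has norm at most $\frac12$ both for the supremum norm and on $L^1(M,\sigma)$. Put $b=\sum_{i\ge0}\mathcal G^if$. Then $b\ge f$ is bounded and satisfies the first inequality. For $y\in B_x$,
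$$c_x\int_{B_x}b\,d\sigma\le\mathcal Gb(y)\le b(y).\qquad∎$$

## 6. Proofs of the theorems

### Proof of Theorem B

(a) Take $S=X=\widetilde M$. Lemma 1(3) gives (5). Apply Propositions 5(a), 5(b) and 6.

(b) Both sides are homogeneous in each $\alpha_i$ and continuous under uniform convergence. Closed forms with rational periods are dense among closed forms. So we may assume that all periods are integers.

Fix $\varepsilon>0$. Let $b_i$ be given by Lemma 8 for $f=(|\alpha_i|+\varepsilon)^{p_i}$. Put
$$a_i=b_i^{1/p_i},\qquad w_i=\lambda^na_{i+1}\cdots a_k\quad(0\le i\le k).$$
Thus $w_k=\lambda^n$ and $w_{i-1}=a_iw_i$.

Start with $S^0=\widetilde M$. Obtain $S^i\subset\widetilde M\times\mathbb Z^i$ from $S^{i-1}$ by Lemma 7, with data $(\alpha_i,a_i,w_i)$. Then $S^k$ is a unit $n$-cycle representing the class in the theorem, up to sign. By Lemma 7(2), Hölder's inequality and Lemma 8,
$$\int_{S^k/\Gamma}\lambda^n\le\int_Ma_1\cdots a_k\,d\sigma\le2\prod_i\Big(\int_M(|\alpha_i|+\varepsilon)^{p_i}\lambda^n\Big)^{1/p_i}.\tag{10}$$

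We verify (5) at a point $(x,t_1,\dots,t_k)\in S^k$. Put $\eta=R_x/(30k)$. Let $I_i$ be the integral of $w_i$ over
$$S^i\cap B\big((x,t_1,\dots,t_i),\ R_x/30+(k-i)\eta\big).$$
All these balls project into $B_x$. Also $1/(30\max\lambda)\le\eta\le D$. So Lemma 7(3) applies, and gives
$$I_i\le\frac2\eta\cdot\frac{I_{i-1}}{\inf_{B_x}a_i}\qquad(1\le i\le k).$$
By Hölder's inequality and Lemma 8,
$$I_0\le\prod_i\Big(\int_{B_x}b_i\,d\sigma\Big)^{1/p_i}\le c_x^{-1}\prod_i\inf_{B_x}a_i.$$
Since $k\le L_x$, these estimates combine to give
$$I_k\le\Big(\frac{60k}{R_x}\Big)^kc_x^{-1}=\Big(\frac{60k}{L_x}\Big)^ke^{10L_x}\le e^{15L_x}.$$
This is (5). Now apply Propositions 5(a) and 6 to $S^k$, use (10), and let $\varepsilon\to0$. ∎

### Proof of Theorem A(a)

First let $M$ be oriented. Then $Z$ has a signed distance function $r$ on a tubular neighbourhood. Let $\beta_\varepsilon\ge0$ be a bump function of integral one supported in $(-\varepsilon,\varepsilon)$. The closed form $\alpha_\varepsilon=\beta_\varepsilon(r)\,dr$ is Poincaré dual to $\pm[Z]$. Since $\lambda$ is continuous,
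$$\int_M|\alpha_\varepsilon|\lambda^n\longrightarrow\int_Z\lambda^n\qquad(\varepsilon\to0).$$
Apply Theorem B(b), in its form with $\lambda$, with $k=1$.

If $M$ is not orientable, apply this case to the preimage of $Z$ in the orientation double cover, oriented by pullback. Its class pushes forward to $2[Z]$, and the integral doubles. Pushforward does not increase the seminorm, so the result follows. ∎

### Proof of Theorem A(b)

*Reduction.* Let $X\to M$ be the pullback of $\mathbb H^n\to\Sigma$ under $f$, with its action of $\Gamma=\pi_1\Sigma$. Only finitely many conjugacy classes in $\Gamma$ move some point of $X$ by at most $D$. The group $\Gamma$ is finitely generated and linear, hence residually finite. So a normal subgroup $\Gamma'$ of finite index avoids all the nontrivial such classes.

Replace $\Sigma$, $M$ and $Z$ by $\mathbb H^n/\Gamma'$, $X/\Gamma'$ and the preimage of $Z$. This multiplies both sides of the desired inequality by the index and preserves the mod 2 degree. If the new $M$ is disconnected, keep one component in which the degree is odd. We may therefore assume that balls of radius $D/2$ in $X$ project injectively to $M$.

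*The minimiser.* Choose the smooth triangulation of $M$ so that $Z$ is a subcomplex. Let $p:\widetilde M\to M$ be the universal covering. Take the family $\mathcal F$ of Lemma 2 for the polyhedron $\widetilde M$ and the group $\pi_1M$. Choose levels $\tau_\phi$, constant on orbits, satisfying (3) with $w=\lambda^n$. Subdivide $M$ so that all the walls are subcomplexes of the lifted triangulation.

Let $Z'$ minimise $\int\lambda^n$ among the finitely many simplicial mod 2 cycles homologous to $Z$. In particular $\int_{Z'}\lambda^n\le\int_Z\lambda^n$.

*Stability.* Fix $\phi\in\mathcal F$. Put $A=\{\phi\ge\tau_\phi\}$ and $W=p(\{\phi=\tau_\phi\})$. Form a graph whose vertices are the $m$-simplices of $p(A)$ and whose edges are those of their $n$-faces that do not lie in $W$. A lift of such a face cannot separate $A$ from its complement. So both simplices adjacent to an edge are vertices of the graph, and a lifted path that starts in $A$ stays in $A$.

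In particular, all powers of a closed path in the graph lift to the finite complex $A$. The path therefore has finite order in $\pi_1M$, so it is null-homotopic. Hence it crosses $Z'$ an even number of times.

We can therefore colour the vertices with two colours so that the colour changes exactly across the edges belonging to $Z'$. Add to $Z'$ the boundaries of all simplices of one colour. The new cycle agrees with $Z'$ outside $p(A)$, and its $n$-simplices in $p(A)$ lie in $W$. By minimality,
$$\int_{Z'\cap p(A)}\lambda^n\le\int_W\lambda^n\le\int_{\widetilde M}\lambda^n|d\phi|.$$

For $x\in M$ with lift $\tilde x$, choose $\phi$ for $U=B(\tilde x,R_x/30)$ and $\eta=R_x/30$. Lemma 1(3) gives
$$\int_{Z'\cap B(x,R_x/30)}\lambda^n\le\frac{60}{R_x}\,\lambda(x)^{-1}e^{4L_x}\le e^{15L_x}.$$

By the injectivity arranged in the reduction, the preimage $S$ of $Z'$ in $X$ satisfies (5). The restriction of $f$ to $Z'$ has nonzero degree mod 2. Propositions 5(c) and 6 now give
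$$\frac{\operatorname{Vol}\Sigma}{v_n}\le C^n\int_{Z'}\lambda^n\le C^n\int_Z\lambda^n.\qquad∎$$
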